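\documentclass[10pt,letterpaper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Constant $Q$-curvature without Adams' inequality]{Constant $Q$-curvature on subcritical conic 4-manifolds without Adams' inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fang and Ma that a subcritical conic 4-manifold admits a conformal metric of constant $Q$-curvature, provided that the background Paneitz operator is nonnegative and vanishes only on constants. The full subcritical range and the H\"older regularity are recovered. No inequality of Moser--Trudinger--Adams type is assumed. The estimate that is needed follows from two applications of Jensen's inequality and the completion of a square.
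\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence of constant $Q$-curvature metrics with conical singularities in dimension four. We begin with the smooth problem. Next, we set up the conic problem and state the theorem. Last, we compare our proof with the known ones.

Let $(M^{4},g)$ be a closed connected Riemannian manifold, and put $\Delta=\operatorname{div}\nabla$. The $Q$-curvature and the Paneitz operator of $g$ are
\[
Q_{g}=-\frac16\Delta R-\frac12|Ric|^{2}+\frac16R^{2},\qquad
P_{g}u=\Delta^{2}u-\operatorname{div}(A\nabla u),
\]
where $A=\frac23Rg-2Ric$. Under a conformal change they satisfy
\begin{equation}\label{eq:law}
P_{g}u+Q_{g}=e^{4u}Q_{e^{2u}g},
\end{equation}
so $k_{g}=\int_{M}Q_{g}\,dV_{g}$ depends only on the conformal class. Chang and Yang \cite{CY} found a conformal metric of constant $Q$-curvature when $k_{g}<16\pi^{2}$ and
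\begin{enumerate}
\item[(a)] $P_{g}\geq0$,
\item[(b)] $\operatorname{Ker}P_{g}=\{\text{constants}\}$.
\end{enumerate}
Their proof rests on the sharp inequality of Adams \cite{Adams}. Geometric criteria for these hypotheses are due to Gursky \cite{Gursky}, and larger values of $k_{g}$ are treated by Djadli and Malchiodi \cite{DM}.

We turn to the conic setting of Fang and Ma \cite{FM}, which is modeled on Troyanov's work on surfaces \cite{Troyanov}. Fix a smooth metric $g_{0}$ with distance function $d$, distinct points $p_{1},\dots,p_{k}$, and a divisor
\[
D=\sum_{i=1}^{k}\beta_{i}p_{i},\qquad-1<\beta_{1}\leq\dots\leq\beta_{k}<0.
\]
Let $\gamma\in C^{\infty}(M-\{p_{i}\})$ be such that $\gamma-\beta_{i}\log d(\cdot,p_{i})$ is smooth near $p_{i}$ for each $i$. Set $g_{D}=e^{2\gamma}g_{0}$, with volume element $dV_{D}$. The space $H^{2}(dV_{D})$ is the closure of $C^{\infty}(M)$ in the $W^{2,2}$ norm of $g_{D}$, and
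\[
[g_{D}]=\{g_{w}=e^{2w}g_{D}:\ w\in H^{2}(dV_{D})\cap C^{\infty}(M-\{p_{i}\})\}.
\]
Throughout the paper,
\[
\alpha=1+\beta_{1},\qquad\kappa=k_{g_{0}}+8\pi^{2}\sum_{i=1}^{k}\beta_{i}.
\]

\begin{defn}[\cite{FM}]
The conic 4-manifold $(M,g_{0},D,g_{D})$ is \textbf{subcritical} if $\kappa<16\pi^{2}\alpha$.
\end{defn}

We prove the main existence result of \cite{FM}, which is Theorem 1.3 there.

\begin{thm}\label{thm:main}
Let $(M,g_{0},D,g_{D})$ be subcritical, and assume that $P_{g_{0}}$ satisfies {\rm(a)} and {\rm(b)}. Then some $g_{w}\in[g_{D}]$ has constant $Q$-curvature, and
\[
w\in C^{\tau}(M)\cap C^{\infty}(M-\{p_{i}\})\quad\text{for all }\ 0<\tau<\min\{2,4(1+\beta_{1})\}.
\]
\end{thm}

Here $C^{\tau}$ means $C^{1,\tau-1}$ when $\tau>1$. The number $\kappa$ may have either sign or vanish.

For general $M$, every earlier proof known to us depends on Adams' inequality. In \cite{FM}, the weighted version of Lam and Lu \cite{LL} is derived on Euclidean domains from Talenti's comparison principle and a lemma of Tarsi. It is then transferred to $M$, and adapted to the Paneitz operator through the Green's function of the pseudodifferential operator $\sqrt{P_{g_{0}}}$. Jevnikar, Sire and Yang \cite{JSY} take the same route in even dimensions. One can shorten it by removing the weight with H\"older's inequality, in the manner of \cite{Troyanov}, and quoting the unweighted inequality of \cite{CY} or of Fontana \cite{Fontana}. Adams' theorem and its transfer to manifolds then remain inside the citation. Hang \cite{Hang} has simplified the transfer, but starts from the sharp Euclidean inequality. The recent work of Ahmedou, Wu and Zhang \cite{AWZ}, which also yields a subcritical minimizer, uses Fontana's inequality.

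Our proof removes this ingredient. It uses only the Sobolev embeddings and the linear elliptic theory of the smooth metric $g_{0}$. There is one local computation, that of $P_{g_{0}}\log d$, and the Gauss--Bonnet--Chern formula requires it in any case. By Jensen's inequality, it gives a uniform exponential bound for the potential $v$ of any probability density. Given a function $u$, we take the density proportional to $e^{u}dV_{D}$. A second use of Jensen's inequality and the positivity of $P_{g_{0}}$ on $u-2v$ then give a weighted Moser--Trudinger inequality strong enough for Theorem \ref{thm:main}. No rearrangement, fractional power of $P_{g_{0}}$, Green's function expansion or concentration argument is involved.

Both steps have precedents. The first is the argument of Brezis and Merle \cite{BM}, used for fourth order equations by Lin \cite{Lin}. The idea of passing from uniform exponential integrability to a Moser--Trudinger inequality by convex duality is taken from Berman \cite{Berman}; see also Berman and Berndtsson \cite{BB}. Berman extends Tian's $\alpha$-invariant criterion \cite{Tian} to singular measures, and obtains in particular Moser--Trudinger inequalities for Frostman measures on Riemann surfaces. Kiessling \cite{Kiessling} applied related entropy methods to Paneitz equations on spheres and Euclidean spaces. Section \ref{sec:MT} is a fourth order version of Berman's argument for surfaces, with the duality reduced to a single square. Our contribution is the observation that this argument needs no maximum principle, applies to the Paneitz operator, and covers the whole subcritical range. The final minimization is the usual one, as in \cite{CY,FM}.

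The paper is arranged as follows. Section \ref{sec:spaces} lists the standard facts we use and two properties of the weight. Section \ref{sec:GBC} contains the local computation and the Gauss--Bonnet--Chern formula. The weighted inequality is proved in Section \ref{sec:MT}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Function spaces}\label{sec:spaces}

In this section, we fix the notation and state what is taken from the literature.

From now on $P=P_{g_{0}}$ satisfies (a) and (b), and $dV=dV_{g_{0}}$. Derivatives, norms and function spaces refer to $g_{0}$ unless another metric is indicated. For $u,v\in H^{2}=W^{2,2}(M)$, write
\[
\langle Pu,v\rangle=\int_{M}\big(\Delta u\,\Delta v+A(\nabla u,\nabla v)\big)\,dV.
\]
We use three textbook facts; see, for example, the Appendix of \cite{Besse}.
\begin{enumerate}
\item[(F1)] The embedding $H^{2}\subset L^{p}$ is compact for every $p<\infty$. For $1<q<2$, the space $W^{4,q}$ embeds continuously in $H^{2}$, in $W^{1,p}$ for some $p>4$, and in $C^{\tau}$ for $0<\tau<4-4/q$.
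\item[(F2)] Let $1<q<\infty$, and let $F\in L^{q}$ have integral zero. By ellipticity and (b), the equation $Pv=F$ is solvable, every distributional solution lies in $W^{4,q}$, and $\inf_{c\in\mathbb{R}}\|v-c\|_{W^{4,q}}\leq C\|F\|_{q}$. In particular,
\begin{equation}\label{eq:osc}
\osc_{M}v\leq C\|Pv\|_{q}.
\end{equation}
On an open set where $F$ is locally $C^{m,\sigma}$, with $0<\sigma<1$, the solution is locally $C^{m+4,\sigma}$.
\item[(F3)] By G\aa rding's inequality, (a) and (b), the quantity $\langle Pu,u\rangle^{1/2}$ is an equivalent norm on $H^{2}/\mathbb{R}$.
\end{enumerate}

Let $\mu$ be the normalized conic volume:
\[
d\mu=h\,dV,\qquad h=\frac{e^{4\gamma}}{\Vol(g_{D})}.
\]
Since $\beta_{1}\leq\beta_{i}<0$, the function $h$ has a positive lower bound and lies in $L^{q}$ for $q<1/|\beta_{1}|$. We set
\[
q_{*}=\min\Big\{2,\frac{1}{|\beta_{1}|}\Big\}>1,\qquad
\cH=\Big\{u\in H^{2}:\int_{M}u\,d\mu=0\Big\}.
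\]
The $\mu$-mean is continuous on $H^{2}$ by (F1). Hence $\langle Pu,u\rangle^{1/2}$ is an equivalent norm on $\cH$ by (F3).

The first lemma is the source of the constant $\alpha$.

\begin{lem}\label{lem:weight}
If $0<s<4\alpha$, then $\sup_{y\in M}\int_{M}d(x,y)^{-s}\,d\mu(x)<\infty$.
\end{lem}

\begin{proof}
Choose $t$ with $s/4<1/t<\alpha$. Then $d(\cdot,y)^{-s}$ is bounded in $L^{t}$, uniformly in $y$. The conjugate exponent satisfies $1/t'>|\beta_{1}|$, so $h\in L^{t'}$. Apply H\"older's inequality.
\end{proof}

The second lemma serves only to place our solution in the class $[g_{D}]$.

\begin{lem}\label{lem:class}
If $1<q<2$, then $W^{4,q}\subset H^{2}(dV_{D})$.
\end{lem}

\begin{proof}
Let $r=\min_{i}d(\cdot,p_{i})$, so that $e^{\gamma}+|\nabla\gamma|\leq C/r$. The Hessians of a smooth function $u$ for $g_{D}$ and $g_{0}$ differ by a tensor of $g_{0}$-norm at most $C|\nabla\gamma||\nabla u|$. Therefore
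\[
\|u\|_{H^{2}(dV_{D})}^{2}\leq C\int_{M}\big(e^{4\gamma}u^{2}+r^{-2}|\nabla u|^{2}+|\nabla^{2}u|^{2}\big)\,dV\leq C\|u\|_{W^{4,q}}^{2}.
\]
The last step uses (F1), H\"older's inequality, and $r^{-2}\in L^{t}$ for all $t<2$. Smooth functions are dense in $W^{4,q}$, and the lemma follows.
\end{proof}

\section{Gauss--Bonnet--Chern formula}\label{sec:GBC}

In this section, we apply $P$ to the logarithm of the distance and read off the total curvature of $g_{D}$. The computation is classical; compare \cite[Lemma 3.1]{FM}. We need it uniformly in the pole.

Fix $r_{0}\in(0,1)$ smaller than the injectivity radius. Let $\chi$ be smooth, with $0\leq\chi\leq1$, $\chi=1$ on $[0,r_{0}/2]$ and $\chi=0$ on $[r_{0},\infty)$. For $x\neq y$, define
\[
L(x,y)=\chi(d(x,y))\log\frac{1}{d(x,y)},\qquad K(x,y)=P_{x}L(x,y).
\]
Both functions are smooth off the diagonal, and
\begin{equation}\label{eq:L}
L\geq0,\qquad e^{L(x,y)}\leq\frac{C}{d(x,y)}.
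\end{equation}

\begin{lem}\label{lem:log}
We have $|K(x,y)|\leq Cd(x,y)^{-2}$ and, as distributions,
\begin{equation}\label{eq:PL}
PL(\cdot,y)=8\pi^{2}\delta_{y}+K(\cdot,y).
\end{equation}
\end{lem}

\begin{proof}
Take normal coordinates $x$ at $y$, with $r=|x|<r_{0}/2$. Then $dV=e^{\theta}dx$, where $\theta$ is smooth and $\theta=O(r^{2})$. All bounds below are uniform in $y$, since $M$ is compact. The function $b=r^{-2}\sum_{j}x_{j}\partial_{j}\theta$ satisfies $|\nabla^{m}b|\leq Cr^{-m}$ for $m=0,1,2$. On radial functions, $\Delta=\partial_{r}^{2}+(3/r+rb)\partial_{r}$. Thus, for $r>0$,
\[
\Delta L=-\frac{2}{r^{2}}-b,\qquad\Delta^{2}L=\frac{4b}{r^{2}}-\Delta b=O(r^{-2}).
\]
Also $\operatorname{div}(A\nabla L)=O(r^{-2})$. This proves the bound on $K$.

Now let $\varphi\in C^{\infty}(M)$, and integrate by parts outside the ball $B_{\epsilon}(y)$. Its boundary has area $2\pi^{2}\epsilon^{3}(1+O(\epsilon^{2}))$, so the boundary terms with at most two derivatives of $L$ are $O(\epsilon)$. We are left with
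\[
\int_{M-B_{\epsilon}(y)}(L\,P\varphi-K\varphi)\,dV=\int_{\partial B_{\epsilon}(y)}\varphi\,\partial_{r}\Delta L+O(\epsilon).
\]
As $\partial_{r}\Delta L=4r^{-3}+O(r^{-1})$, the right side tends to $8\pi^{2}\varphi(y)$.
\end{proof}

By \eqref{eq:law}, the function $f=Q_{g_{0}}+P\gamma$, defined on $M-\{p_{i}\}$, equals $e^{4\gamma}Q_{g_{D}}$. Its integral is given by the conic Gauss--Bonnet--Chern formula of Buzano and Nguyen \cite{BN}, which in this case is immediate from the lemma.

\begin{prop}\label{prop:GBC}
We have $f\in L^{q}$ for all $q<2$, and $\int_{M}f\,dV=\kappa$.
\end{prop}

\begin{proof}
The function $\psi=\gamma+\sum_{i}\beta_{i}L(\cdot,p_{i})$ is smooth on $M$, and
\[
f=Q_{g_{0}}+P\psi-\sum_{i}\beta_{i}K(\cdot,p_{i}).
\]
The bound on $K$ gives the integrability. Testing \eqref{eq:PL} against $1$ gives $\int_{M}K(\cdot,p_{i})\,dV=-8\pi^{2}$, while $\int_{M}P\psi\,dV=0$.
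\end{proof}

\section{A weighted Moser--Trudinger inequality}\label{sec:MT}

In this section, we prove the estimate that replaces Adams' inequality. Fix
\[
0<s<4\alpha,\qquad1<q<q_{*}.
\]
Constants may depend on $s$, $q$ and the conic manifold, but on nothing else. We start with a bound of Brezis--Merle type.

\begin{lem}\label{lem:BM}
Let $\rho\in L^{q}$ be nonnegative with $\int_{M}\rho\,dV=1$. Let $v\in\cH\cap W^{4,q}$ be the solution, given by {\rm(F2)}, of
\begin{equation}\label{eq:v}
Pv=8\pi^{2}s\,(\rho-h).
\end{equation}
Then $\int_{M}e^{v}\,d\mu\leq C$, with $C$ independent of $\rho$.
\end{lem}

\begin{proof}
Put $U(x)=\int_{M}L(x,y)\rho(y)\,dV(y)\geq0$. By \eqref{eq:PL} and Fubini's theorem,
\[
P(v-sU)=-8\pi^{2}s\,h-s\int_{M}K(\cdot,y)\rho(y)\,dV(y).
\]
By Minkowski's inequality, the right side has $L^{q}$ norm at most
\[
8\pi^{2}s\|h\|_{q}+s\sup_{y}\|K(\cdot,y)\|_{q},
\]
which is finite because $q<q_{*}$. So $\osc(v-sU)\leq C$ by \eqref{eq:osc}. The $\mu$-mean of $v-sU$ is nonpositive, and hence $v\leq sU+C$. Jensen's inequality for the probability measure $\rho\,dV$, together with \eqref{eq:L}, now gives
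\[
e^{v(x)}\leq C\int_{M}e^{sL(x,y)}\rho(y)\,dV(y)\leq C\int_{M}d(x,y)^{-s}\rho(y)\,dV(y).
\]
Integrate against $d\mu(x)$ and use Lemma \ref{lem:weight}.
\end{proof}

\begin{thm}\label{thm:MT}
For every $u\in\cH$,
\begin{equation}\label{eq:MT}
0\leq\log\int_{M}e^{u}\,d\mu\leq\frac{\langle Pu,u\rangle}{32\pi^{2}s}+C.
\end{equation}
\end{thm}

\begin{proof}
The lower bound is Jensen's inequality. For the upper bound we may assume that $u$ is smooth, by density and Fatou's lemma. Put
\[
Z=\int_{M}e^{u}\,d\mu,\qquad\rho=\frac{e^{u}h}{Z},
\]
and let $v$ be as in Lemma \ref{lem:BM}. That lemma and Jensen's inequality give
\[
C\geq\log\int_{M}e^{v}\,d\mu=\log Z+\log\int_{M}e^{v-u}\rho\,dV\geq\log Z-\int_{M}(u-v)\rho\,dV.
\]
Test \eqref{eq:v} against $u-v$. Since $\int_{M}(u-v)h\,dV=0$, we obtain
\[
\int_{M}(u-v)\rho\,dV=\frac{\langle Pv,u-v\rangle}{8\pi^{2}s}
=\frac{\langle Pu,u\rangle-\langle P(u-2v),u-2v\rangle}{32\pi^{2}s}
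\leq\frac{\langle Pu,u\rangle}{32\pi^{2}s}.
\]
The two displays together prove \eqref{eq:MT}.
\end{proof}

\begin{rem}
The endpoint $s=4\alpha$ corresponds to \cite[Theorem 4.6]{FM}. Our argument does not reach it. It is not needed for Theorem \ref{thm:main}, because the subcritical condition is a strict inequality.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We minimize the functional
\[
\II(u)=\langle Pu,u\rangle+2\int_{M}fu\,dV-\frac{\kappa}{2}\log\int_{M}e^{4u}\,d\mu,\qquad u\in H^{2}.
\]
By Proposition \ref{prop:GBC} and (F1), its linear term is continuous on $H^{2}$, and adding a constant to $u$ does not change $\II(u)$. It therefore suffices to minimize over $\cH$, where $\II$ is finite by Theorem \ref{thm:MT}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Since $\kappa<16\pi^{2}\alpha$, we can choose $s\in(0,4\alpha)$ with $\kappa<4\pi^{2}s$. Apply \eqref{eq:MT} to $4u$, using the upper bound if $\kappa>0$ and the lower bound otherwise. For $u\in\cH$ this gives
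\[
\II(u)\geq\Big(1-\frac{\max\{\kappa,0\}}{4\pi^{2}s}\Big)\langle Pu,u\rangle-C\langle Pu,u\rangle^{1/2}-C.
\]
Thus $\II$ is bounded below, and a minimizing sequence $u_{j}\in\cH$ is bounded in $H^{2}$. By (F1), a subsequence converges to some $w\in\cH$ weakly and almost everywhere. By \eqref{eq:MT} for $8u_{j}$, the functions $e^{4u_{j}}$ are bounded in $L^{2}(d\mu)$. Vitali's theorem then shows that $\int_{M}e^{4u_{j}}d\mu\to\int_{M}e^{4w}d\mu$. The first two terms of $\II$ are weakly lower semicontinuous, so $w$ is a minimizer.

For $\varphi\in C^{\infty}(M)$, differentiate $\II(w+t\varphi)$ at $t=0$. This is legitimate because $\varphi$ is bounded, and it yields
\begin{equation}\label{eq:EL}
Pw+f=c\,e^{4(w+\gamma)},\qquad c=\frac{\kappa}{\int_{M}e^{4w}\,dV_{D}},
\end{equation}
in the sense of distributions on $M$.

\emph{Regularity.} Apply \eqref{eq:MT} to multiples of $w$. As $h$ has a positive lower bound, we get $e^{4w}\in L^{p}$ for every $p<\infty$. Both $f$ and $e^{4\gamma}$ lie in $L^{q}$ for all $q<q_{*}$, so the same is true of $Pw$. By (F2), $w\in W^{4,q}$ for all $1<q<q_{*}$. Lemma \ref{lem:class} gives $w\in H^{2}(dV_{D})$, and (F1) gives $w\in C^{\tau}(M)$ whenever
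\[
0<\tau<4-\frac{4}{q_{*}}=\min\{2,4(1+\beta_{1})\}.
\]
Away from the points $p_{i}$, both $f$ and $\gamma$ are smooth. Repeated use of the last part of (F2) in \eqref{eq:EL} shows that $w$ is smooth there. Hence $g_{w}\in[g_{D}]$, and by \eqref{eq:law} and \eqref{eq:EL},
\[
Q_{g_{w}}=e^{-4(w+\gamma)}(Pw+f)=c\quad\text{on }M-\{p_{i}\}.\qedhere
\]
\end{proof}

\begin{rem}
If there are no conic points, $h$ is bounded and the proof applies with $\alpha=1$ and $q_{*}=2$. It then gives the existence theorem of Chang and Yang quoted in the introduction, again without Adams' inequality.
\end{rem}

\end{document}
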